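\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cren}{\cR_{\mathrm{cyl}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rot}{rot}

\title[Smoothness of Arnold tongues]{Smoothness of Arnold tongues at critical circle maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goncharuk and Yampolsky bounded the smoothness of a bounded type Arnold tongue at its critical boundary in terms of two renormalization exponents. We give a short proof of their theorem, with a H\"older estimate on the top derivative. The proof takes place in the ordinary space of analytic circle maps. It rests on one inequality for the derivative of the rotation number and on Cauchy estimates.
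\end{abstract}

\maketitle

\section{Introduction}

The standard map $z\mapsto z+a-\frac{b}{2\pi}\sin 2\pi z$ is a circle diffeomorphism when $0\le b<1$, and acquires a cubic critical point when $b=1$. The parameters for which its rotation number equals a given irrational $\alpha$ form a curve, the Arnold $\alpha$-tongue. Away from the line $b=1$ this curve is $C^1$ by a theorem of Slammert (see the account in \cite{GY}). For $\alpha$ of bounded type it is analytic there, by the work of Arnold, Herman and Risler \cite{Arn,Her,Ris}.

The endpoint is more delicate. De la Llave and Luque \cite{LL} observed numerically that only finitely many derivatives survive at $b=1$, and proposed to explain this by renormalization. Goncharuk and Yampolsky \cite{GY} proved the corresponding lower bound on the smoothness. They also proved that all irrational tongues are $C^1$ up to the endpoint, and extended this to multicritical maps in \cite{GY24}.

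The proof of the lower bound in \cite{GY} has three main parts: a renormalization operator on a new Banach manifold of triples of maps, a theory of $(-1)$-measures for critical circle maps, and an induction on the higher derivatives of an invariant manifold. We show that all three can be avoided.

To state the result, we identify circle maps with their lifts. Let $\cD_\eps$ be the affine Banach space of holomorphic maps $f$ of the strip $|\operatorname{Im}z|<\eps$ for which $f-\id$ is bounded and $1$-periodic, with the sup-norm $\|\cdot\|$. Put
$$D=\{f\in\cD_\eps\mid f''(0)=0\},\qquad D_0=\{f\in D\mid f'(0)=0\}.$$
A \emph{critical circle map} is an analytic circle homeomorphism whose only critical point is $0$ and is cubic. Yampolsky's cylinder renormalization $\cren$ has a hyperbolic horseshoe $\cI\subset D_0$ of such maps, with an unstable line field $E^u$ (see \S\ref{sec-cyl}).

\begin{definition}
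Let $g\in\cI$ and $g_m=\cren^m g$. Let $\psi_{m,n}$ be the change of variable that turns a return map of $g_m$ into $g_{m+n}$ (the \emph{chart} of \S\ref{sec-cyl}). The \emph{expansion rates} of $g$ are
$$\lambda_1=\liminf_{n\to\infty}\inf_{m\ge0}\|d\cren^n|_{E^u_{g_m}}\|^{1/n},\qquad
\lambda_2=\limsup_{n\to\infty}\sup_{m\ge0}|\psi_{m,n}'(0)|^{-2/n}.$$
\end{definition}

Consider an analytic family $f_\mu$, $\mu\in(\RR^d,0)$, of analytic circle maps. Assume that $f_\mu$ is a diffeomorphism for $\mu_1<0$ and a critical circle map for $\mu_1=0$, and that $\partial f_\mu/\partial\mu_2>0$ on the circle at $\mu=0$. Let $\alpha=\rot f_0$ be irrational. The rotation number is continuous, and is strictly monotone at irrational values. So near $0$ the $\alpha$-tongue is the graph of a continuous function
$$\mu_2=\phi(x),\qquad x=(\mu_1,\mu_3,\dots,\mu_d),\quad \mu_1\le0 .$$

\begin{theorem}\label{th-main}
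Let $\alpha$ be of bounded type, let $g\in\cI$ have rotation number $\alpha$, and suppose that $\lambda_1>\lambda_2$. Then for every $r<\log\lambda_1/\log\lambda_2$ the function $\phi$ is of class $C^r$ near $0$ in the closed half-space $\mu_1\le0$.
\end{theorem}

For non-integer $r$, class $C^r$ means that the derivatives of order $\lfloor r\rfloor$ are H\"older with exponent $r-\lfloor r\rfloor$.

\begin{remark}
In \cite[Theorem 1.3]{GY} the rates are defined through the operator on triples, but they are the same numbers. By definition, that operator multiplies the coordinate transversal to the critical triples by $\psi'(0)^{-2}$. So any uniformly transversal invariant line field has maximal rate $\lambda_2$. On critical triples the operator projects to $\cren$, and it contracts the fibers of the projection. Its unstable line therefore projects isomorphically onto $E^u$, uniformly along an orbit of bounded type, and has minimal rate $\lambda_1$.

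Two hypotheses of \cite{GY} are not needed here: the existence of a transversal line field, and the simplicity of the zero of $f_\mu'(0)$.
\end{remark}

\begin{remark}
The conclusion in \cite{GY} is $C^k$-smoothness with $k=\lfloor\log\lambda_1/\log\lambda_2\rfloor$. When the ratio is not an integer, Theorem~\ref{th-main} is stronger. When it equals an integer $k$, we obtain $C^r$ for all $r<k$, but not $C^k$. The statement in \cite{GY} does not exclude this borderline case, but the proof does, since it applies \cite[Theorem 6.1]{GY}, which requires $k<\log\lambda_1/\log\lambda_2$. Thus we recover all the smoothness established there, and the borderline case stays open.
\end{remark}

As a by-product we obtain an operator like that of \cite[Theorem 1.1]{GY}, with the inclusion $D\subset\cD_\eps$ in place of the projection from triples.

\begin{proposition}\label{prop-op}
The operator $\cren$ extends to a holomorphic operator $\cR$ from a neighborhood of $\cI$ in $D$ to $D$. It has compact differential, preserves $D_0$, and renormalizes circle homeomorphisms. On every compact invariant subset of $\cI$ it is uniformly hyperbolic, with unstable planes that meet $TD_0$ in $E^u$.
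\end{proposition}

We do not claim uniformity over unbounded types, which Theorem~\ref{th-main} does not require.

We follow \cite{LL,GY} in the general plan: renormalize a diffeomorphism on the tongue until it leaves the vicinity of the horseshoe, and then use the theory of diffeomorphisms. The simplification has three sources.
\begin{itemize}
\item Once the origin is placed at the inflection point, $\cren$ itself has the required transversal multiplier (Lemma~\ref{lem-ext}). This replaces the triples.
\item All the transversality we need follows from one inequality for diffeomorphisms (Lemma~\ref{lem-key}). This replaces the $(-1)$-measures of critical maps.
\item The tongue is approximated within $O(\lambda^{-rj})$ by functions holomorphic on balls of radius about $\lambda^{-j}$, where $\lambda$ is slightly larger than $\lambda_2$. S.~Bernstein's classical argument for inverse approximation theorems turns this into smoothness, with no induction on derivatives.
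\end{itemize}
We quote Yampolsky's horseshoe theorem, the real \emph{a priori} bounds, the Ahlfors--Bers theorem, and the linearization theorems for diffeomorphisms. All of these are also used in \cite{GY}. The proof uses no result of \cite{GY} itself.

The paper is organized as follows. In \S\ref{sec-cyl} we extend cylinder renormalization to non-critical maps and prove Proposition~\ref{prop-op}. Section~\ref{sec-diff} contains the estimates for diffeomorphisms. In \S\ref{sec-coord} we introduce coordinates along the orbit of $g$, and in \S\ref{sec-proof} we prove Theorem~\ref{th-main}.

\section{Cylinder renormalization}\label{sec-cyl}

\subsection{Critical circle maps}
We recall the construction of \cite{Ya1,Ya2}. Let $f_*$ be a critical circle map with irrational rotation number, and let $p/q$, $p'/q'$ be consecutive convergents of $\rot f_*$. For $f$ near $f_*$ write $T=f^q-p$ and $P=f^{q'}-p'$.

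Let $f\in D_0$ and let $q$ be large. Then $T$ has a \emph{fundamental crescent}. This is a domain containing $0$, bounded by an arc near which $T$ is univalent and by the image of that arc. Gluing its sides by $T$ produces the cylinder $\CC/\ZZ$. The inverse $\psi_f$ of the uniformizing coordinate, normalized by $\psi_f(0)=0$, will be called the \emph{chart}.

The first return map to the crescent, written in the chart, is a \emph{cylinder renormalization} $\tilde f\in D_0$ of $f$. It is defined on a strip wider than $\eps$, even if $f$ is only given on a narrow strip. Both $\psi_f$ and $\tilde f$ depend holomorphically and real-symmetrically on $f$. If $f$ is a circle homeomorphism, then $\psi_f$ extends to a homeomorphism of $\RR$ with
\begin{equation}\label{eq-chart}
\psi_f(z-1)=T(\psi_f(z)),\qquad \psi_f\circ\tilde f=P\circ\psi_f .
\end{equation}
It follows that
\begin{equation}\label{eq-rot}
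\rot\tilde f=-\frac{q'\rot f-p'}{q\rot f-p}.
\end{equation}

\begin{theorem}[Yampolsky \cite{Ya1,Ya2}]\label{th-Y}
For a suitable $\eps$, cylinder renormalization of a suitable fixed depth is a holomorphic operator $\cren$ from an open subset of $D_0$ to $D_0$ with the following properties.
\begin{enumerate}
\item It has an invariant set $\cI$ of critical circle maps, on which it is topologically conjugate to a power of the shift on $\mathbb N^\ZZ$. The forward half of the itinerary is the continued fraction of the rotation number.
\item The set $\cI$ is uniformly hyperbolic, $TD_0=E^u\oplus E^s$, and $\dim E^u=1$.
\item If $g\in\cI$ and $f$ is a critical circle map with $\rot f=\rot g$, then there are an $m$ and a cylinder renormalization $\tilde f$ of $f$ such that $\rot\tilde f=\rot\cren^mg$ and $\|\cren^n\tilde f-\cren^{m+n}g\|\to0$.
\end{enumerate}
\end{theorem}

By (1), the forward orbit of a map of bounded type has compact closure in $\cI$.

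\subsection{Non-critical maps}
The gluing takes place away from the critical point, so it survives when that point is destroyed. This was noted in \cite[\S4.2]{GY}. We prove it by the usual Beltrami argument, as in \cite[\S2]{GY22}, and add a normalization.

\begin{lemma}\label{lem-ext}
A cylinder renormalization extends from critical maps to all holomorphic maps near $f_*$, as a real-symmetric holomorphic operator $\cR$ with values in $D$. The charts are holomorphic in $(f,z)$ near $\{f_*\}\times(-1,1)$, with $\psi_f'\ne0$ there. They satisfy \eqref{eq-chart} for circle homeomorphisms, and are diffeomorphisms of $\RR$ for circle diffeomorphisms. At a critical circle map $g$,
\begin{equation}\label{eq-mult}
\frac{(d\cR_g v)'(0)}{(\cR g)'''(0)}=\psi_g'(0)^{-2}\,\frac{v'(0)}{g'''(0)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix a real affine projection $f\mapsto f^0$ onto $D_0$. Take a tall compact real-symmetric piece $S$ of $\psi_{f_*}^{-1}(\text{crescent})$, with sides $\gamma$ and $\gamma-1$. In the chart $\psi_{f^0}$, the map $T=f^q-p$ has the form $z\mapsto z-1+\xi_f(z)$ near $\gamma$. Here $\xi_f$ is small, holomorphic in $f$, and zero when $f=f^0$.

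Let $\zeta$ be a symmetric cut-off function, equal to $1$ near $\gamma-1$ and supported in a small neighborhood of this side. Set
$$\chi_f(z)=z+\zeta(z)\,\xi_f(z+1),\qquad z\in S .$$
This map is $C^1$-close to the identity, and along $\gamma$ it conjugates $z-1$ to $z-1+\xi_f(z)$. Let $W_f$ be the quasiconformal homeomorphism of $\CC/\ZZ$, fixing $0$ and both ends, whose Beltrami coefficient is that of $\chi_f$ on $S$ and zero elsewhere. Then $\psi_{f^0}\circ\chi_f\circ W_f^{-1}$ is conformal and conjugates $z-1$ to $T$. It is holomorphic in $f$ by the Ahlfors--Bers theorem \cite{AB}, and it is the old chart when $f\in D_0$.

On the closed strip of width $\eps$, the return map of $f_*$ is given by finitely many iterates. In the new chart the same iterates of $f$ define a map $\tilde f\in\cD_\eps$ close to $\tilde f_*$. Its second derivative has a simple zero near $0$. Conjugate $\tilde f$ by the translation that moves this zero to $0$, and absorb the translation into the chart. This defines $\cR f$ and $\psi_f$.

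The first relation in \eqref{eq-chart} continues the chart along $\RR$. For a diffeomorphism $f$ it creates no singularities. For $f_*$ it creates none in $(-1,1)$: since $q$ is a closest return time, $T$ has no critical point strictly between $0$ and $T^{-1}(0)$.

Finally, near $0$ we have $\cR f=\Phi_f\circ f\circ\psi_f$, where $\Phi_f$ consists of the remaining iterates and the inverse chart. For $f=g+tv$ we have $\psi_f(0)=O(t)$, so $f'(\psi_f(0))=tv'(0)+O(t^2)$. With $c=\Phi_g'(g(0))$, this gives
$$(d\cR_gv)'(0)=c\,\psi_g'(0)\,v'(0),\qquad(\cR g)'''(0)=c\,\psi_g'(0)^3g'''(0).$$
Dividing, we get \eqref{eq-mult}.
\end{proof}

The chart of a critical circle map sends $(-1,1)$ onto the interval between $T(0)$ and $T^{-1}(0)$, whose closure lies in $(-1,1)$. Hence compositions of the operators in Lemma~\ref{lem-ext} have the same properties, with composed charts. We call all of them \emph{renormalizations}. Put $I=[-\frac12,\frac12]$.

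\begin{lemma}\label{lem-small}
Let $K\subset\cI$ be compact and forward invariant. For the chart $\psi$ of $\cren^n$ at $g\in K$, the quantity $\max_I|\psi'|$ tends to zero exponentially in $n$, uniformly on $K$. In particular, $\lambda_2>1$.
\end{lemma}

\begin{proof}
By the real \emph{a priori} bounds \cite[Theorem 3.1]{dFdM}, closest return intervals shrink exponentially, uniformly on $K$. So the chart of $\cren^j$ maps $I$ to an interval of length $O(\theta^j)$, with $\theta<1$. These intervals lie in a fixed compact part of $(-1,1)$. On that part, $\log|\psi_g'|$ is uniformly Lipschitz for the one-step charts $\psi_g$, $g\in K$. Summing along the composition, we see that the chart of $\cren^n$ has bounded distortion on $I$. Its derivative is therefore $O(\theta^n)$.
\end{proof}

Set $\nu(z)=\sin(2\pi z)/2\pi$. Then $\nu'(0)=1$ and $TD=TD_0\oplus\CC\nu$.

\begin{proof}[Proof of Proposition \ref{prop-op}]
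The set $\cI$ is zero-dimensional, so the neighborhoods given by Lemma~\ref{lem-ext} can be refined to a cover of $\cI$ by disjoint open sets. This defines $\cR$. Its differential is compact because the maps $\cR f$ extend to a wider strip.

Now work over a compact invariant set. Modulo $E^u$, a line transversal to $D_0$ is spanned by $s+g'''(0)\nu$ with $s\in E^s$. By \eqref{eq-mult}, the differential acts on $s$ by a bounded affine map with linear part $\psi_g'(0)^2d\cR|_{E^s}$. Long compositions of these maps contract uniformly, so there is a unique bounded invariant section. Together with $E^u$ it spans an invariant plane complementary to $E^s$. On this plane $d\cR$ is bounded and triangular. Both diagonal entries expand uniformly, by Theorem~\ref{th-Y} and Lemma~\ref{lem-small}.
\end{proof}

\section{Estimates for circle diffeomorphisms}\label{sec-diff}

In this section all diffeomorphisms are analytic. We say that a map has \emph{type bounded by $A$} if its rotation number is irrational and all its partial quotients are at most $A$.

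\begin{theorem}\label{th-lin}
\begin{enumerate}
\item \emph{(Herman \cite{Her}.)} A circle diffeomorphism of bounded type is analytically conjugate to a rotation.
\item \emph{(Arnold \cite{Arn}, Risler \cite{Ris}; see also \cite{GY22}.)} Given a strip and a bound $A$, there is a ball around $0$ in the space of bounded holomorphic $1$-periodic functions $\xi$ on that strip with the following property. For each $\alpha$ of type bounded by $A$ there is a real-symmetric holomorphic function $t_\alpha$ on the ball, with $|t_\alpha|\le1$, such that $\id+\alpha+\xi-t_\alpha(\xi)$ is analytically conjugate to $\id+\alpha$.
\end{enumerate}
\end{theorem}

Let $f$ be a diffeomorphism of bounded type, and let $h\circ f=h+\alpha$. Define
$$\omega_f(v)=\int_0^1v(f^{-1}(z))\,h'(z)^2\,dz,\qquad \ell_f(v)=\frac{\omega_f(v)}{\omega_f(\one)},$$
where $\one$ is the constant function. Since $\ell_f$ is an average, $|\ell_f(v)|\le\|v\|$, and $\ell_f(v)\ge\min_\RR v$ for real $v$. (Up to normalization, $(h')^2dz$ is the $(-1)$-measure of Douady and Yoccoz; cf.\ \cite[\S3]{GY}.)

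We recall the classical formula
\begin{equation}\label{eq-drot}
\frac{d}{dt}\Big|_{t=0}\rot\bigl(f+tv+O(t^2)\bigr)=\omega_f(v)\quad\text{for real }v .
\end{equation}
Indeed, conjugation by $h$ turns the path into $\id+\alpha+tV+O(t^2)$, where $V$ has mean value $\omega_f(v)$. Solve $V(z)-\omega_f(v)=W(z+\alpha)-W(z)$ by Fourier series. A further conjugation by $\id-tW$ gives $\id+\alpha+t\omega_f(v)+O(t^2)$.

The next lemma is the key estimate. A related lower bound for critical maps is proved in \cite[\S8]{GY} by other means.

\begin{lemma}\label{lem-key}
Let $\cR$ be a renormalization and $f$ a diffeomorphism of bounded type in its domain. Then for every vector $v$,
$$|\ell_f(v)|\le\max_I|\psi_f'|\cdot|\ell_{\cR f}(d\cR_fv)| .$$
\end{lemma}

\begin{proof}
Put $\beta=q\alpha-p$ and $\psi=\psi_f$. Differentiating \eqref{eq-rot} with the help of \eqref{eq-drot}, we get
$$\omega_{\cR f}\circ d\cR_f=\pm\beta^{-2}\omega_f$$
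on real vectors, and hence on all vectors. By \eqref{eq-chart}, the map $-\beta^{-1}h\circ\psi$ linearizes $\cR f$. The interval $\psi(I)$ is shorter than $1$, because its image under $h$ has length $|\beta|<1$. Therefore
$$\omega_{\cR f}(\one)=\beta^{-2}\int_I(h'\circ\psi)^2(\psi')^2\le\beta^{-2}\max_I|\psi'|\cdot\omega_f(\one).$$
Divide the first relation by the second.
\end{proof}

\begin{lemma}\label{lem-leaf}
Let $\mathcal F\subset\cD_\eps$ be a bounded set of circle diffeomorphisms of type bounded by $A$, with $f'\ge c>0$ on $\RR$. Then there are uniformly bounded real-symmetric holomorphic functions $\tau_f$, $f\in\mathcal F$, on one ball around $0$ in $T\cD_\eps$, such that $d\tau_f(0)=\ell_f$ and, for real $v$,
$$\tau_f(v)=0\iff\rot(f+v)=\rot f .$$
\end{lemma}

\begin{proof}
The closure of $\mathcal F$ in $\cD_{\eps/2}$ is compact and consists of diffeomorphisms of type bounded by $A$. So it suffices to treat the maps $f$ near one point $f_*$ of this closure. Let $h$ linearize $f_*$, let $\alpha=\rot f$, and write
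$$h\circ(f+v)\circ h^{-1}=\id+\alpha+\xi(v).$$
On a fixed thin strip, $\xi(v)$ is small and holomorphic in $v$. Put $\tau(v)=t_\alpha(\xi(v))$. By strict monotonicity of the rotation number, $\tau$ has the required real zeros.

Let $\hat f=hfh^{-1}$. Differentiating $\rot(\id+\alpha+\xi(v)-\tau(v))=\alpha$ at $v=0$ gives $\omega_f=\omega_{\hat f}(\one)\,d\tau(0)$. Also $\omega_f(\one)=\omega_{\hat f}(h'\circ f\circ h^{-1})\ge\omega_{\hat f}(\one)\min h'$. Thus $d\tau(0)$ equals $\ell_f$ times a factor that is at least $\min h'$. Divide $\tau$ by this factor.
\end{proof}

\begin{lemma}\label{lem-rolle}
Let $f$ and $f+v$ be circle homeomorphisms in $\cD_\eps$ with the same rotation number of bounded type, at least one of them a diffeomorphism. Then $\ell_{f_1}(v)=0$ for some diffeomorphism $f_1=f+tv+c$ with the same rotation number, where $0<t<1$ and $|c|\le\|v\|$.
\end{lemma}

\begin{proof}
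For $t\in[0,1]$ there is a unique $c(t)$ such that $\rot(f+tv+c(t))=\rot f$. It is continuous, it vanishes at both ends, and $|c(t)|\le\|v\|$ by monotonicity. For $0<t<1$ the map $f+tv+c(t)$ is a diffeomorphism. So Lemma~\ref{lem-leaf} and the Implicit Function Theorem give $c'(t)=-\ell_{f+tv+c(t)}(v)$. Apply Rolle's theorem.
\end{proof}

\section{Renormalization along an orbit of bounded type}\label{sec-coord}

We now assume the hypotheses of Theorem~\ref{th-main}. Fix a non-integer $r$ with $1<r<\log\lambda_1/\log\lambda_2$, and choose $\lambda>\lambda_2$ with $\lambda^r<\lambda_1$. Replace $\cR$ by a high iterate $\cR^m$, and put $L=\lambda^m$ and $g_n=\cR^ng$. The orbit $\{g_n\}$ is precompact, so all the choices below are uniform in $n$.

\subsection{Coordinates}
Let $e_n\in E^u_{g_n}$ be unit vectors, with $d\cR_{g_n}e_n=\kappa_ne_{n+1}$. Let $\sigma_n=\psi_{g_n}'(0)^{-2}$. Decompose $\one=b_ne_n+s_n$ with $s_n\in E^s_{g_n}$. The sequences $b_n$ and $s_n$ are bounded independently of $m$. For large $m$, the definition of the rates, Theorem~\ref{th-Y} and Lemma~\ref{lem-small} give
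\begin{gather*}
|\kappa_n|\ge L^r+1,\qquad 4\le\sigma_n\le L-1,\qquad\max_I|\psi_{g_n}'|\le\tfrac12,\\
\|d\cR_{g_n}|_{E^s}\|\le\tfrac14,\qquad\|d\cR_{g_n}s_n\|\le\tfrac14 .
\end{gather*}

Let $f\in D$ be a diffeomorphism of bounded type close to $g_n$. By Lemma~\ref{lem-key}, $|\ell_f(s_n)|\le\|d\cR_fs_n\|\le\frac12$. Since $\ell_f(\one)=1$, we get $|b_n\ell_f(e_n)|\ge\frac12$, and so
\begin{equation}\label{eq-trans}
|\ell_f(e_n)|\ge c>0 .
\end{equation}

For a small $\eta>0$, introduce coordinates $(u,s,a)$ on $D$, centered at $g_n$, by
$$f-g_n=\eta^{-1}u\,e_n+s+\eta\,a\,g_n'''(0)\,\nu,\qquad s\in E^s_{g_n}.$$
Thus $D_0=\{a=0\}$. Write $w=(s,a)$, and use the norms $|w|=\max(\|s\|,|a|)$ and $|(u,w)|=\max(|u|,|w|)$. Balls $B(\cdot,\cdot)$ refer to these norms. Call a vector \emph{horizontal} if $|u|\le|w|$, and \emph{vertical} otherwise.

\begin{lemma}\label{lem-coord}
There are $\eta,\delta_0>0$ such that the following holds on the balls $U_n=B(g_n,\delta_0)$.
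\begin{enumerate}
\item[(a)] The differential $d\cR$ is within $\frac14$, in norm, of
$$(u,s,a)\mapsto(\kappa_nu,\ d\cR_{g_n}s,\ \sigma_na).$$
Also $\max_I|\psi_f'|\le1$.
\item[(b)] If $f$ is a diffeomorphism of bounded type, then $\ell_f(u,w)=c_f\,(u-l_f(w))$ with $|c_f|\ge1$ and $\|l_f\|\le\frac12$.
\item[(c)] Two circle homeomorphisms with rotation number $\rot g_n$, at least one of them a diffeomorphism, differ by a horizontal vector.
\item[(d)] If $f$ is real, then $\min_\RR f'=f'(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-mult}, $d\cR_{g_n}$ differs from the diagonal map in (a) by $O(\eta)$. Also $\ell_f(u,w)=\eta^{-1}\ell_f(e_n)u+O(|w|)$. In view of \eqref{eq-trans}, we can fix $\eta$ so that (a) and (b) hold on uniform neighborhoods of the points $g_n$.

Take $\delta_0$ much smaller than the size of these neighborhoods. Then (b) applies to the map $f_1$ of Lemma~\ref{lem-rolle}, which gives (c).

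For (d), note that $f''(0)=0$ and $f'''>0$ on a fixed interval around $0$. On the rest of the circle $f'$ is bounded away from zero, while $f'(0)$ is small.
\end{proof}

Let $M\ge1$ be a common Lipschitz constant for $\cR$ on the balls $U_n$, and put $\delta=\delta_0/(2M)$.

\subsection{Dominated maps}
\begin{definition}
Let $R=(R^u,R^w)$ be a holomorphic map from a ball in $\CC\times W$ to $\CC\times W'$, where $W,W'$ are Banach spaces and the products carry the maximum norm. We call $R$ \emph{dominated} if, for some constant $\kappa$ with $|\kappa|\ge L^r+1$,
$$\|dR^u-\kappa\,du\|\le1\quad\text{and}\quad\|dR^w\|\le L\quad\text{on the ball.}$$
\end{definition}

By Lemma~\ref{lem-coord}(a), $\cR$ is dominated on each $U_n$. For a dominated map, let $v$ be the difference of two points and $v^+$ the difference of their images, or let them be a tangent vector and its image. Directly from the definition,
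\begin{align}
v\text{ vertical}&\ \Longrightarrow\ v^+\text{ vertical and }|v^+|\ge L^r|v|,\label{eq-vert}\\
v^+\text{ horizontal}&\ \Longrightarrow\ v\text{ horizontal and }|v^+|\le L|v|.\label{eq-hor}
\end{align}

We next show that the family itself can be treated as the initial step of the dynamics. On the complexified parameter space we use the coordinates $u=\mu_2$ and $w=x$.

\begin{lemma}\label{lem-enter}
After multiplying $\mu_2$ and $x$ by positive constants, some renormalization $F(\mu)$ of $f_\mu$ is dominated on a ball $U$ around $\mu=0$. Moreover, $F(U)\subset B(g_n,\delta)$ and $\rot F(0)=\rot g_n$ for some $n$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th-Y}(3) and Lemma~\ref{lem-ext}, there are a renormalization $\cR_*$ near $f_0$ and an index $n_0$ with the following property. For all $n\ge n_0$, the germ $F_n(\mu)=\cR^{n-n_0}\cR_*f_\mu$ satisfies $|F_n(0)-g_n|<\delta$ and $\rot F_n(0)=\rot g_n$.

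Write $\partial=\partial/\partial\mu_2$ and $v_n=\partial F_n(0)$. Fix $n$, and take $\mu$ on the tongue, close to $0$, with $\mu_1<0$. Applying Lemma~\ref{lem-key} at each step, we get
$$\min_\RR\partial f_\mu\le\ell_{f_\mu}(\partial f_\mu)\le C\,|\ell_{F_n(\mu)}(\partial F_n(\mu))|\le C\,\|\partial F_n(\mu)\| .$$
The constant $C$ comes from the chart of $\cR_*$ alone, so it does not depend on $n$. Letting $\mu\to0$, we conclude that $v_n$ does not tend to zero.

Each $v_n$ is tangent to $D_0$, so $|w(v_{n+1})|\le\frac12|v_n|$ by Lemma~\ref{lem-coord}(a). Hence the vectors $v_n$ cannot all be horizontal. If $v_{n-1}$ is vertical, then by \eqref{eq-vert}
$$|u(v_n)|\ge L^r|v_{n-1}|\ge2L^r|w(v_n)| .$$
Take $F=F_n$. Scale $\mu_2$ so that $|\partial_uF^u(0)|=2L^r$; then $|\partial_uF^w(0)|\le1$. Scale $x$ so that $\|\partial_wF(0)\|\le\frac12$. With $\kappa=\partial_uF^u(0)$, the inequalities defining domination hold strictly at $0$, and so they hold on a small ball.
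\end{proof}

Shift the indices so that $n=1$ in this lemma, and put $U_0=U$. We now have a sequence of dominated maps: $F$ on $U_0$, followed by $\cR$ on $U_1,U_2,\dots$. The \emph{orbit} of a parameter $z_0\in U_0$ is $z_1=F(z_0)$, $z_2=\cR z_1$, and so on.

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

\noindent\textbf{Step 1. Plaques and their preimages.}
A \emph{plaque of radius $t$ at} $z=(u_0,w_0)$ is the graph $u=Q(w)$ of a holomorphic $1$-Lipschitz function on $B(w_0,t)$ with $Q(w_0)=u_0$. It is contained in $B(z,t)$.

Suppose that $\Theta\colon B(z,t)\to\CC$ is holomorphic with Lipschitz constant less than $1$, and that $\Theta(z)=u_0$. Then the set $\{u=\Theta(u,w)\}$ is a plaque of radius $t$ at $z$. This is the contraction principle in the variable $u$. As a consequence we obtain the usual Hadamard graph transform.

\begin{lemma}\label{lem-pull}
If $R$ is dominated on $B(z,t)$ and $\Gamma$ is a plaque of radius $Lt$ at $R(z)$, then $B(z,t)\cap R^{-1}(\Gamma)$ is a plaque of radius $t$ at $z$.
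\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph of $Q$. The map $R^w$ sends $B(z,t)$ into the domain of $Q$. The equation $R^u=Q(R^w)$ is equivalent to $u=\Theta$, where
$$\Theta=\kappa^{-1}\bigl(Q(R^w)-(R^u-\kappa u)\bigr).$$
The Lipschitz constant of $\Theta$ is at most $(L+1)/(L^r+1)<1$.
\end{proof}

\medskip\noindent\textbf{Step 2. Leaving the horseshoe.}

\begin{lemma}\label{lem-exit}
There is $\rho>0$ with the following property. Let $z_0\in U_0$ lie on the tongue, with $\mu_1<0$. Then there is a first $n\ge2$ such that $|z_n-g_n|\ge\delta$. The real maps in $B(z_n,\rho)$ with rotation number $\rot g_n$ all lie on one plaque of radius $\rho$ at $z_n$.
\end{lemma}

\begin{proof}
Each $z_j$, $j\ge1$, is a diffeomorphism with $\rot z_j=\rot g_j$; in particular $a(z_j)>0$. Since $\cR$ preserves $\{a=0\}$, Lemma~\ref{lem-coord}(a) gives $a(z_{j+1})\ge2a(z_j)$ as long as $z_j\in U_j$. So $n$ exists, and $z_n\in U_n$ by the choice of $\delta$.

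The vector $z_n-g_n$ is horizontal by Lemma~\ref{lem-coord}(c). By part (a), its $s$-component has norm at most $\frac12|z_{n-1}-g_{n-1}|<\delta$. It follows that $a(z_n)\ge\delta$. By part (d), the derivative of $z_n$ on $\RR$ is then bounded below by a positive constant independent of $z_0$.

Thus Lemma~\ref{lem-leaf} applies to the set of all maps $f=z_n$ that arise in this way. The equation $\tau_f(\,\cdot-f)=0$ is equivalent to $u=\Theta$, where $\Theta=u-c_f^{-1}\tau_f(\,\cdot-f)$. By Lemma~\ref{lem-coord}(b), $\|d\Theta\|\le\frac12$ at $f$. By Cauchy estimates, $\|d\Theta\|\le\frac34$ on a ball of uniform radius $\rho$. Step 1 now gives the plaque.
\end{proof}

Decrease $\rho$ so that $\rho\le\delta$ and $B(0,2\rho)\subset U_0$. Let $\Omega$ be the part $\mu_1<0$ of an open cube centered at $0$ in the real $x$-space. Take the cube so small that $\Omega$ has diameter less than $\rho/2$ and the tongue over $\Omega$ lies in $B(0,\rho)$.

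\medskip\noindent\textbf{Step 3. Holomorphic approximations of the tongue.}
Fix $x\in\Omega$. Let $z_j$ be the orbit of $z_0=(\phi(x),x)$, and let $n$ be as in Lemma~\ref{lem-exit}. Note that $B(z_j,\rho)\subset U_j$ for $j<n$.

For $0\le j<n$, let $\Gamma_j$ be the flat plaque $\{u=u(z_j)\}$ of radius $\rho$ at $z_j$. Let $\Gamma_n$ be the plaque of Lemma~\ref{lem-exit}. Pull $\Gamma_j$ back to $z_0$ by applying Lemma~\ref{lem-pull} $j$ times. We obtain the graph of a holomorphic function $\phi_j$ on the polydisk
$$\Delta_j=B(x,t_j),\qquad t_j=\rho L^{-j}.$$
The function $\phi_0$ is constant. Below, $C$ denotes constants independent of $x$, $j$ and $n$.

\begin{lemma}\label{lem-approx}
We have $|\phi_j-\phi_{j-1}|\le Ct_j^r$ on $\Delta_j$, and $|\phi-\phi_j|\le Ct_j^r$ on $\Delta_j\cap\Omega$. Moreover, $\phi=\phi_n$ on $\Delta_n\cap\Omega$.
\end{lemma}

\begin{proof}
Suppose that the orbits of two parameters $(u,y)$ and $(u',y)$ both lie in $B(z_i,\rho)$ for all $i\le j$. If the parameters are distinct, their difference is vertical. So \eqref{eq-vert} gives
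\begin{equation}\label{eq-close}
|u-u'|\le2\rho L^{-rj}.
\end{equation}
For $y\in\Delta_j$ this applies to $(\phi_j(y),y)$ and $(\phi_{j-1}(y),y)$, with $j-1$ in place of $j$. The first estimate follows.

Now let $y\in\Delta_j\cap\Omega$, and let $z_i'$ be the orbit of $(\phi(y),y)$. We claim that
$$|z_i'-z_i|\le L^i|y-x|<\rho L^{i-j}\qquad(0\le i\le j).$$
The difference $z_1'-z_1$ is horizontal by Lemma~\ref{lem-coord}(c). So by \eqref{eq-hor}, $|z_0'-z_0|=|y-x|$ and the claim holds for $i=0,1$. Suppose that it holds for some $i$ with $1\le i<j$. Then $z_i$ and $z_i'$ lie in $B(g_i,2\delta)$, so their images lie in $U_{i+1}$. These images differ by a horizontal vector, and \eqref{eq-hor} gives the claim for $i+1$.

The second estimate now follows from \eqref{eq-close}. If $j=n$, then $z_n'\in\Gamma_n$ by Lemma~\ref{lem-exit}. By the claim and Lemma~\ref{lem-pull}, $z_0'$ then lies on the graph of $\phi_n$.
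\end{proof}

\medskip\noindent\textbf{Step 4. End of the proof.}
Lemma~\ref{lem-approx} shows that $\phi$ is analytic in $\Omega$. Put $k=\lfloor r\rfloor$, let $J_x$ denote the Taylor polynomial of degree $k$ at $x$, and set $d_j=\phi_j-\phi_{j-1}$.

Take $y\in\Omega$ with $t=|y-x|>0$, and let $m\in\{0,\dots,n\}$ be the largest index with $t\le t_m/2$. Since $J_x\phi=J_x\phi_n$, at the point $y$ we have
$$\phi-J_x\phi=(\phi-\phi_m)+\sum_{1\le j\le m}(d_j-J_xd_j)-\sum_{m<j\le n}J_xd_j .$$
If $m=n$, the first term vanishes. Otherwise $t>t_m/(2L)$, and it is at most $Ct^r$. By Lemma~\ref{lem-approx} and Cauchy estimates, the two sums are bounded by
$$C\sum_{j\le m}t_j^r\,(t/t_j)^{k+1}\qquad\text{and}\qquad C\sum_{m<j\le n}t_j^r\,(t/t_j)^{k}.$$
As $k<r<k+1$, these are geometric sums dominated by the terms nearest to $j=m$, and each is at most $Ct^r$. We have proved that
\begin{equation}\label{eq-taylor}
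|\phi(y)-J_x\phi(y)|\le C|y-x|^r\qquad\text{for all }x,y\in\Omega .
\end{equation}

The set $\Omega\cap B(x,t)$ contains a cube with side comparable to $t=|y-x|$. On this cube, \eqref{eq-taylor} at the points $x$ and $y$ bounds the polynomial $J_x\phi-J_y\phi$ by $Ct^r$. After rescaling the cube to unit size, equivalence of norms on polynomials shows that its coefficients of degree $k$ are $O(t^{r-k})$. In other words,
$$|d^k\phi(x)-d^k\phi(y)|\le C|x-y|^{r-k}\qquad\text{for all }x,y\in\Omega .$$
Since $\Omega$ is bounded and convex, all derivatives of $\phi$ of order at most $k$ extend continuously to $\overline\Omega$, and $\phi\in C^r(\overline\Omega)$. The exponent $r$ can be taken arbitrarily close to $\log\lambda_1/\log\lambda_2$, which proves Theorem~\ref{th-main}. \qed

\end{document}
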